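\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\dua}{{\Uparrow}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V_{\leq 1}}

\title{Mixed powerdomains without cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Keimel and Plotkin that the lower, upper, and order-convex mixed powerdomains are free algebras for probabilistic and nondeterministic choice. The original proof embeds Kegelspitzen in d-cones and imports the theory of powercones, which rests on Hahn--Banach separation. We stay inside the given Kegelspitze and treat the three cases together. An argument of Carath\'eodory type in a finite-dimensional simplex replaces the separation theory, and one scaling inequality replaces the calculations with the way-below relation. The proof also yields a stronger theorem: power Kegelspitzen are free without assuming fullness, and without assuming that convex combinations preserve the way-below relation. This answers two questions of Keimel and Plotkin.
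\end{abstract}

\section{Introduction}

In this paper we give a direct proof of the characterisation of mixed powerdomains as free algebras, the main theorem of Keimel and Plotkin~\cite{KP17}. The algebras concerned are dcpos with a least element, probabilistic choice operations $+_r$, and a nondeterministic choice operation $\oplus$, related by the law
\[ x +_r (y\oplus z) = (x+_r y)\oplus(x+_r z) \tag{D} \]
The theorem says that the free such algebra over a coherent domain consists of the convex lenses of subprobability valuations. If $\oplus$ is required to be a join, or a meet, then the free algebra over any domain consists of the nonempty convex sets of valuations that are, respectively, closed, or compact and saturated. The theorem has an abstract form, in which the valuations are replaced by a \emph{Kegelspitze}, a domain-theoretic convex set. We prove both forms, in all three cases \cite[Theorems 3.4, 3.9, 3.14 and Corollaries 3.15--3.17]{KP17}. The functional representation and predicate transformer theorems of~\cite{KP17} are separate results, and are not our subject.

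The proof in~\cite{KP17} has several stages. One builds the free ordered cone over a Kegelspitze, completes it to a d-cone, and shows that continuity, coherence, and additivity of the way-below relation are inherited. One then applies the powercone theory of Tix, Keimel, and Plotkin~\cite{TKP09}, with its separation theorems, and transfers the results back. Finally one proves each universal property separately. This route requires the Kegelspitze to be \emph{full}: whenever $a\leq rb$ with $0<r<1$, the element $a$ must be of the form $ra'$. In the upper and convex cases it also requires convex combinations to preserve the way-below relation, and in both cases Keimel and Plotkin ask whether that is necessary.

We use neither cones nor linear functionals, and we need neither assumption. Beyond the usual techniques for powerdomains, the proof consists of two observations.
\begin{enumerate}
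\item To check that a union of $n$ open convex sets contains the convex hull of a set $V$, it is enough to check combinations of $n+1$ points of $V$. As the number of points is bounded, compactness applies. It follows that compact convex sets are approximated by polytopes, which gives the uniqueness of extensions.
\item For $t<1$, a polytope lies in the upper set of $tE$ for some finite subset $E$ of the polytope. So the standard extension formula for ordinary powerdomains takes the same value on a polytope as on its set of generators. This gives the existence of extensions.
\end{enumerate}

Mixed powerdomains of all three kinds over domains were introduced by Mislove~\cite{Mis00}; the powercones of~\cite{TKP09} are their counterparts for unbounded valuations. The opening of \cite[Section 3]{KP17} suggests, without pursuing it, that one might work through the ordinary powerdomains, and our use of non-convex sets is in that spirit. Goubault-Larrecq~\cite{GL17} relates convex sets of valuations to previsions by Hahn--Banach methods. More recently~\cite{GL25} he has studied local convexity and compact convex sets in topological barycentric algebras, obtaining his sandwich theorem by reduction to cones. For the corresponding free algebras over sets, see Bonchi, Sokolova, and Vignudelli~\cite{BSV22}. The sources of individual steps are given in Remarks~\ref{rem:hist1} and~\ref{rem:hist2}.

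Section~\ref{sec:keg} contains the facts about Kegelspitzen behind the two observations. In Section~\ref{sec:power} we construct the power Kegelspitzen and prove their universal property, Theorem~\ref{thm:main}. The characterisation of the mixed powerdomains is Corollary~\ref{cor:main}.

\medskip\noindent
\textbf{Terminology.} We follow~\cite{GHK}. A \emph{domain} is a continuous dcpo. It is \emph{coherent} if the intersection of two compact saturated sets is compact. Dcpos carry the Scott topology, and simplices the Euclidean one. We write $\ov X$ for the closure of $X$, and $\dua X$ for the set of points way above some point of $X$. The following textbook facts are used.
\begin{itemize}
\item[(T1)] In a domain the sets $\dua X$ are open. The Scott topology of a finite product of domains is the product topology~\cite{GHK}.
\item[(T2)] (Wallace's lemma.) If an open set contains a finite product of compact sets, then it contains a product of open neighbourhoods of them \cite[Theorem 5.12]{Kel55}.
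\item[(T3)] (Hofmann--Mislove.) In a domain, the intersection of a filtered family of compact saturated sets is compact. An open set containing the intersection contains a member of the family; equivalently, a closed set meeting every member meets the intersection \cite[II-1.21, II-1.22]{GHK}.
\item[(T4)] In a coherent domain with a least element, the \emph{lenses}, that is, the nonempty Lawson-compact order-convex sets, are exactly the nonempty compact sets $X$ with $X=\ov X\cap\ua X$. A lens satisfies $\ov X=\da X$ \cite[Sections III-5, IV-8]{GHK}.
\end{itemize}

\section{Kegelspitzen}\label{sec:keg}

We recall the definitions, prove the scaling inequality, and then show that compact convex sets have small convex neighbourhoods.

\subsection{Convex combinations}

A \emph{barycentric algebra} is a set with binary operations $+_r$, for $r\in[0,1]$, such that
\begin{gather*}
x+_1y=x,\qquad x+_rx=x,\qquad x+_ry=y+_{1-r}x,\\
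(x+_py)+_rz=x+_{pr}\bigl(y+_{\frac{r-pr}{1-pr}}z\bigr)\qquad(p,r<1).
\end{gather*}
The simplex $\Delta_n=\{\lambda\in[0,1]^n\mid\sum_j\lambda_j=1\}$ is the free barycentric algebra on $n$ generators~\cite{Neu70}. Hence convex combinations
\[ \sigma(\lambda,x)=\textstyle\sum_{j=1}^n\lambda_jx_j\qquad(\lambda\in\Delta_n) \]
are defined in every barycentric algebra, and obey the same identities as in a vector space. Convex sets and convex hulls $\conv A$ have their usual meaning. Writing $A+_rB=\{a+_rb\mid a\in A,\ b\in B\}$, we have
\begin{equation}\label{eq:conv}
\conv A+_r\conv B=\conv(A+_rB).
\end{equation}
Indeed, the left side is convex and contains $A+_rB$, while $(\sum_i\lambda_ia_i)+_r(\sum_j\mu_jb_j)=\sum_{i,j}\lambda_i\mu_j(a_i+_rb_j)$.

\begin{defi}
A \emph{Kegelspitze} is a dcpo $K$ with a barycentric algebra structure and an element $0$, such that each $+_r$ is Scott-continuous, as is the scalar multiplication $(r,x)\mapsto rx=x+_r0$ from $[0,1]\times K$ to $K$. A \emph{morphism} is a Scott-continuous map preserving $0$ and every $+_r$. A Kegelspitze is \emph{continuous}, or \emph{coherent}, if its dcpo is.
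\end{defi}

It follows that $0$ is the least element and that $x=\sup_{t<1}tx$. If $X$ is convex, then so are $\ua X$ and $\da X$, by monotonicity. So is $\ov X$, since separate continuity gives $\ov X+_r\ov X\subseteq\ov{X+_rX}$.

\begin{lem}\label{lem:scale}
Let $K$ be a Kegelspitze.
\begin{enumerate}
\item For $\lambda\in\Delta_n$ and $0\leq t<1$, the set $N=\{\mu\in\Delta_n\mid t\lambda_j\leq\mu_j\text{ for all }j\}$ is a neighbourhood of $\lambda$ in $\Delta_n$, and
\[ t\,\sigma(\lambda,x)\leq\sigma(\mu,x)\qquad(\mu\in N,\ x\in K^n). \]
\item The map $\sigma\colon\Delta_n\times K^n\to K$ is continuous, where $K^n$ has its Scott topology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each inequality defining $N$ is either strict at $\mu=\lambda$ or true on all of $\Delta_n$, so $N$ is a neighbourhood of $\lambda$. For $\mu\in N$ we have $\nu=(\mu-t\lambda)/(1-t)\in\Delta_n$, and
\[ \sigma(\mu,x)=\sigma(\lambda,x)+_t\sigma(\nu,x)\geq\sigma(\lambda,x)+_t0. \]

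(2) Suppose $\sigma(\lambda,x)$ lies in an open set $U$. Choose $t<1$ with $t\,\sigma(\lambda,x)\in U$. The set $O$ of all $y\in K^n$ with $t\,\sigma(\lambda,y)\in U$ is a Scott-open neighbourhood of $x$, and $\sigma(N\times O)\subseteq U$ by~(1).
\end{proof}

\subsection{Convex neighbourhoods}

\begin{lem}\label{lem:cara}
Let $W=U_1\cup\dots\cup U_n$ be a union of open convex subsets of a Kegelspitze $K$, and let $V\subseteq K$. If $\sigma(\Delta_{n+1}\times V^{n+1})\subseteq W$, then $\conv V\subseteq W$.
\end{lem}

\begin{proof}
Suppose not, and choose $\lambda\in\Delta_k$ and $x\in V^k$ with $\sigma(\lambda,x)\notin W$ and $k$ least. Then $k>n+1$, and all the $\lambda_j$ are positive. We work in the affine hull of $\Delta_k$, which has dimension $k-1>n$, and in which $\lambda$ is an interior point of $\Delta_k$.

The map $s=\sigma(-,x)\colon\Delta_k\to K$ is affine and continuous. So, for each $i$, the interior points of $\Delta_k$ that $s$ sends into $U_i$ form an open convex set. This set does not contain $\lambda$, so some hyperplane through $\lambda$ misses it. As $n<k-1$, these $n$ hyperplanes contain a common line through $\lambda$. Follow that line from $\lambda$ until it reaches the boundary of $\Delta_k$, at $\mu$ say. The segment $[\lambda,\mu[$ is sent into the closed set $K\setminus W$, so $s(\mu)\notin W$. But $\mu$ has a zero coordinate, which contradicts the choice of $k$.
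\end{proof}

\begin{prop}\label{prop:nbhd}
Let $X$ be a nonempty compact convex subset of a continuous Kegelspitze, and let $U\supseteq X$ be open. Then there is an open $V\supseteq X$ with $\conv V\subseteq U$.
\end{prop}

\begin{proof}
Given $x\in X$, choose a sequence $x\gg b_1\gg b_2\gg\cdots$ in $U$. The set $\bigcup_m\dua b_m=\bigcup_m\ua b_m$ is an open convex neighbourhood of $x$ inside $U$. By compactness, finitely many such sets $U_1,\dots,U_n$ cover $X$. Let $W\subseteq U$ be their union. As $X$ is convex, $\sigma$ maps $\Delta_{n+1}\times X^{n+1}$ into $W$. By Lemma~\ref{lem:scale}(2), (T1), and (T2), it maps $\Delta_{n+1}\times V^{n+1}$ into $W$ for some open $V\supseteq X$. Now apply Lemma~\ref{lem:cara}.
\end{proof}

\begin{rem}[Historical Notes and References]\label{rem:hist1}
Kegelspitzen were defined in~\cite{KP17}, where it is noted that they are equivalent to the abstract probabilistic algebras used by Jones~\cite{Jon90}. Lemma~\ref{lem:scale}(2), for $n=2$, is Jones's continuity axiom. The construction of convex neighbourhoods of a point from a descending sequence is due to Lawson; see \cite[Lemma 6.12]{Kei08}. The proof of Lemma~\ref{lem:cara} adapts the familiar reduction step in Carath\'eodory's theorem, with the number of open sets in the role of the dimension. Proposition~\ref{prop:nbhd} does the work that is done for cones by the Strict Separation Theorem \cite[Theorem 3.8]{TKP09}, \cite[Theorem 10.5]{Kei08}.
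\end{rem}

\section{Power Kegelspitzen}\label{sec:power}

A \emph{Kegelspitze semilattice} is a Kegelspitze with a Scott-continuous, associative, commutative, idempotent operation $\oplus$ satisfying (D). It is a \emph{join-semilattice} if $x\leq x\oplus y$ always holds, and a \emph{meet-semilattice} if $x\oplus y\leq x$ always holds; then $\oplus$ is the binary supremum, or infimum. Morphisms are the Kegelspitze morphisms that preserve $\oplus$.

For the rest of the paper we fix one of the three columns of the following table, and a Kegelspitze $K$ as specified there.
\begin{center}
\begin{tabular}{l|lll}
 & lower case & upper case & convex case\\ \hline
$K$ & arbitrary & continuous & continuous, coherent\\
\emph{algebras} & join-semilattices & meet-semilattices & semilattices\\
\emph{admissible sets} & nonempty & nonempty compact & nonempty compact\\
\emph{tests} & $\Diamond U$ & $\Box U$ & $\Diamond U$ and $\Box U$\\
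$\langle X\rangle$ & $\ov X$ & $\ua X$ & $\ov X\cap\ua X$
\end{tabular}
\end{center}
Here $U$ ranges over the open subsets of $K$. A set \emph{passes} $\Diamond U$ if it meets $U$, and \emph{passes} $\Box U$ if it is contained in $U$.

\subsection{The construction}

For admissible sets, write $X\sqsubseteq Y$ if $Y$ passes every test that $X$ passes. For $\Diamond$-tests this says $\ov X\subseteq\ov Y$, and for $\Box$-tests it says $\ua X\supseteq\ua Y$. The set $\langle X\rangle$ is admissible, passes the same tests as $X$, and is determined by those tests. It is convex if $X$ is.

The \emph{power Kegelspitze} $\cT K$ is the set of all $\langle X\rangle$ with $X$ convex and admissible, ordered by $\sqsubseteq$. In the three cases it consists of:
\begin{itemize}
\item the nonempty closed convex sets, under inclusion;
\item the nonempty compact saturated convex sets, under reverse inclusion;
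\item the convex lenses, under the Egli--Milner order, by (T4).
\end{itemize}
We let any convex admissible set $X$ stand for the element $\langle X\rangle$ of $\cT K$. With this convention the operations of $\cT K$ are
\[ X+_rY,\qquad X\oplus Y=\conv(X\cup Y)=\bigcup_{r\in[0,1]}(X+_rY), \]
the zero is $\{0\}$, and the unit $\eta\colon K\to\cT K$ is $\eta(x)=\{x\}$. These are exactly the structures $\mathcal HK$, $\mathcal SK$, and $\mathcal PK$ of~\cite{KP17}.

Call $X$ a \emph{limit} of a directed family $(X_i)$ if the tests passed by $X$ are exactly those passed by some $X_i$. A limit is clearly a least upper bound.

\begin{lem}\label{lem:limits}
Every directed family $(X_i)$ in $\cT K$ has a limit in $\cT K$.
\end{lem}

\begin{proof}
When $\Diamond$-tests are present, let $C$ be the closure of the directed union $\bigcup_i\ov{X_i}$. It is convex, and passes $\Diamond U$ if and only if some $X_i$ does. When $\Box$-tests are present, let $Q=\bigcap_i\ua X_i$. It is convex and saturated. By (T3) it is compact, and passes $\Box U$ if and only if some $X_i$ does; in particular it is nonempty. This settles the lower and upper cases.

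In the convex case take the compact convex set $X=C\cap Q$. It suffices to show that $\ua X=Q$ and $\ov X=C$. If $q\in Q$, then the closed set $C\cap\da q$ meets every $X_i$, so it meets $Q$ by (T3). Thus $q\in\ua X$. If $x\in X_i$, then $x\in\da X_j$ whenever $X_i\sqsubseteq X_j$, by (T4). So $C$ meets each of the sets $\ua x\cap\ua X_j$, which are compact by coherence. By (T3) it meets $\ua x\cap Q$. Thus $x\in\da X$, and it follows that $C\subseteq\ov X$. The reverse inclusions are trivial.
\end{proof}

\begin{thm}\label{thm:structure}
$\cT K$ is an algebra, and $\eta$ is a Kegelspitze morphism.
\end{thm}

\begin{proof}
Let $X,Y$ be convex and admissible. Each of the convex sets $X+_rY$ and $X\oplus Y$ has the form $h(X\times M)$. In the first case $M=Y$ and $h(x,y)=x+_ry$; in the second $M=\Delta_2\times Y$ and $h(x,\lambda,y)=\lambda_1x+\lambda_2y$. The map $h$ is continuous in $x$. In the upper and convex cases $M$ is compact and $h$ is jointly continuous, by Lemma~\ref{lem:scale}(2) and (T1). Hence $h(X\times M)$ is admissible, and
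\begin{align*}
h(X\times M)\text{ passes }\Diamond U&\iff X\text{ passes }\Diamond\{x\mid h(x,m)\in U\text{ for some }m\in M\},\\
h(X\times M)\text{ passes }\Box U&\iff X\text{ passes }\Box\{x\mid h(x,m)\in U\text{ for all }m\in M\}.
\end{align*}
The first set on the right is a union of open sets. The second is open by (T2), in the cases where $\Box$-tests occur. So every test on the result amounts to a test on $X$, and by symmetry the same holds for $Y$. Consequently the operations respect $\sqsubseteq$ and preserve limits in each argument. They are therefore well defined on $\cT K$ and, by Lemma~\ref{lem:limits}, Scott-continuous.

The same argument applies to $h(r,x)=rx$, with $M=X$ and the Scott topology on $[0,1]$. It shows that the $r$ for which $rX$ passes a given test form a Scott-open set. So scalar multiplication is Scott-continuous too.

The equational laws already hold for nonempty convex sets. The law $X+_rX=X$ is convexity. The other barycentric laws hold elementwise, as no variable is repeated on either side. The operation $\oplus$ is the join of convex sets under inclusion, and (D) is~\eqref{eq:conv} with $A=X$ and $B=Y\cup Z$. The inclusion $X\subseteq X\oplus Y$ gives $X\sqsubseteq X\oplus Y$ in the lower case, and $X\oplus Y\sqsubseteq X$ in the upper case.

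Finally, $\eta$ preserves $0$ and $+_r$. It is Scott-continuous because $\{x\}$ passes $\Diamond U$, or $\Box U$, just when $x\in U$.
\end{proof}

\subsection{Approximation by polytopes}

From now on $E,F,G$ denote nonempty finite subsets of $K$. A \emph{polytope} is a set $\conv G$. It is a continuous image of a simplex, and so admissible. Note that $F\sqsubseteq G$ means $F\subseteq\da G$ in the lower case, $G\subseteq\ua F$ in the upper case, and both in the convex case. In all three cases it implies $\conv F\sqsubseteq\conv G$.

For an admissible set $X$, define $G\prec X$ to mean:
\begin{itemize}
\item in the lower case, that $G\subseteq X$;
\item in the upper case, that $X\subseteq\dua G$;
\item in the convex case, that $X\subseteq\dua G$ and that $X$ meets $\dua b$ for every $b\in G$.
\end{itemize}
In the last two cases, $G\prec X$ says that $X$ passes a certain finite set of tests, and it implies $G\sqsubseteq X$.

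\begin{lem}\label{lem:finite}
In the upper and convex cases, if an admissible set $X$ passes finitely many given tests, then some $G\prec X$ passes them all. The sets $G\prec X$ form a directed family under $\sqsubseteq$.
\end{lem}

\begin{proof}
Let $U$ be the intersection of the open sets in the given $\Box$-tests, with $U=K$ if there are none. Every point of $X$ is way above a point of $U$. By compactness, finitely many of the points of $U$ so obtained form a set $G$ with $X\subseteq\dua G$. For each given test $\Diamond U'$, add to $G$ a point of $U\cap U'$ way below a point of $X\cap U'$. Then $G$ is as required. For directedness, apply this to the tests expressing $G_1\prec X$ and $G_2\prec X$. We obtain $G\prec X$ with $G_1\prec G$ and $G_2\prec G$.
\end{proof}

\begin{prop}\label{prop:dense}
Every $X\in\cT K$ is the directed supremum of the polytopes $\conv G$ with $G\prec X$.
\end{prop}

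\begin{proof}
In the lower case $X$ is their directed union. In the other cases the family is directed by Lemma~\ref{lem:finite}, and we show that $X$ is its limit. If $G\prec X$, then $X\subseteq\ua\conv G$; in the convex case also $\conv G\subseteq\da X$, because $\da X$ is convex. So $\conv G\sqsubseteq X$.

Conversely, if $X$ passes $\Diamond U$, then so does some $G\prec X$, and hence so does $\conv G$. If $X$ passes $\Box U$, take $V$ as in Proposition~\ref{prop:nbhd}. Some $G\prec X$ passes $\Box V$, and then $\conv G$ passes $\Box U$.
\end{proof}

\subsection{The universal property}

Let $L$ be an algebra, not necessarily continuous, and let $f\colon K\to L$ be a Kegelspitze morphism. Put
\[ f[G]=\bigoplus_{b\in G}f(b). \]

\begin{lem}\label{lem:sums}\hfill
\begin{enumerate}
\item $f[F\cup G]=f[F]\oplus f[G]$ and $f[F+_rG]=f[F]+_rf[G]$. In particular $f[tF]=t\,f[F]$.
\item If $F\sqsubseteq G$, then $f[F]\leq f[G]$.
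\item If $F\subseteq E\subseteq\conv F$, then $f[E]=f[F]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from the semilattice laws and (D).

(2) This is clear if $\oplus$ is a join or a meet. In the convex case, the set $R$ of pairs $(a,b)\in F\times G$ with $a\leq b$ projects onto both $F$ and $G$. So $f[F]=\bigoplus_{(a,b)\in R}f(a)\leq\bigoplus_{(a,b)\in R}f(b)=f[G]$.

(3) Put $u=f[F]$ and $A=\{y\in L\mid y\oplus u=u\}$. If $y,z\in A$, then $u=u+_ru=(y\oplus u)+_r(z\oplus u)$. Expanding by (D) displays $y+_rz$ as a $\oplus$-summand of $u$, so $y+_rz\in A$. Thus $A$ is convex. It contains $f(F)$, hence $f(E)$, and so $f[E]=f[E]\oplus u=u$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
In each of the three cases, $\cT K$ is the free algebra over $K$. That is, for every algebra $L$ and every Kegelspitze morphism $f\colon K\to L$, there is a unique Kegelspitze semilattice morphism $f^\dagger\colon\cT K\to L$ with $f^\dagger\circ\eta=f$. It is given by the directed supremum
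\begin{equation}\label{eq:ext}
f^\dagger(X)=\sup\{\,f[G]\mid G\prec X\,\}.
\end{equation}
\end{thm}

\begin{proof}
We have $\conv G=\bigoplus_{b\in G}\eta(b)$, so any extension of $f$ sends $\conv G$ to $f[G]$. By Proposition~\ref{prop:dense} it is therefore given by~\eqref{eq:ext}. This proves uniqueness.

For existence, define $f^\dagger$ by~\eqref{eq:ext}. The family is directed by Lemmas~\ref{lem:finite} and~\ref{lem:sums}. It suffices to show that $f^\dagger$ is Scott-continuous and that
\[ f^\dagger(\conv F)=f[F]. \tag{$*$} \]
Indeed, $(*)$ gives $f^\dagger\circ\eta=f$, and so $f^\dagger$ preserves $0$. By $(*)$, \eqref{eq:conv}, and Lemma~\ref{lem:sums}(1), it preserves $+_r$ and $\oplus$ on polytopes. By continuity and Proposition~\ref{prop:dense}, it then preserves them everywhere.

\emph{The lower case.} Here $f^\dagger(X)=\sup f(X)$. For every $y\in L$ the set $f^{-1}(\da y)$ is closed and convex, so $\sup f(\ov{\conv A})=\sup f(A)$ for every nonempty $A\subseteq K$. Taking $A=F$ gives $(*)$. Taking $A$ to be the union of a directed family in $\cT K$ gives continuity.

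\emph{The upper and convex cases.} We use~\eqref{eq:ext} to define $f^\dagger(X)$ for all admissible $X$, convex or not. Since $G\prec X$ is a finite conjunction of tests, $f^\dagger$ is monotone for $\sqsubseteq$ and sends limits to suprema. So it is Scott-continuous on $\cT K$, and $f^\dagger(\langle X\rangle)=f^\dagger(X)$. Moreover, for every finite set $E$,
\begin{equation}\label{eq:fin}
f[E]\leq f^\dagger(E).
\end{equation}
For any choice of elements $b_e\ll e$, for $e\in E$, gives a set $\{b_e\mid e\in E\}\prec E$, and the elements $\bigoplus_ef(b_e)$ have supremum $f[E]$ by the continuity of $f$ and $\oplus$.

To prove $(*)$, let $F=\{a_1,\dots,a_n\}$ and $X=\conv F$. Suppose first that $G\prec X$. Choose a finite $E$ with $F\subseteq E\subseteq X$ which, in the convex case, contains a point above each point of $G$. Then $G\sqsubseteq E$, so $f[G]\leq f[E]=f[F]$ by Lemma~\ref{lem:sums}. Hence $f^\dagger(X)\leq f[F]$.

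For the converse, fix $t<1$. Finitely many of the neighbourhoods in Lemma~\ref{lem:scale}(1) cover the compact simplex $\Delta_n$. Let $E$ consist of $F$ and the corresponding points $\sum_j\lambda_ja_j$. By that lemma $X\subseteq\ua(tE)$, and plainly $tE\subseteq\da X$. So $tE\sqsubseteq X$. Using~\eqref{eq:fin} and Lemma~\ref{lem:sums} we obtain
\[ f^\dagger(X)\ \geq\ f^\dagger(tE)\ \geq\ f[tE]\ =\ t\,f[E]\ =\ t\,f[F]. \]
Taking the supremum over $t<1$ gives $f^\dagger(X)\geq f[F]$.
\end{proof}

\begin{rem}
If $K$ is continuous, then $\cT K$ is continuous, with the polytopes as a basis. In the upper and convex cases, let $G\prec X$, and let $X$ be below the limit of a directed family $(X_i)$. Then $G\prec X_i$ for some $i$, and so $\conv G\sqsubseteq X_i$. Thus $\conv G\ll X$, and Proposition~\ref{prop:dense} applies. In the lower case the same reasoning works with the sets $G$ each of whose points is way below a point of $X$. By $(*)$, we therefore also have $f^\dagger(X)=\sup\{f[F]\mid\conv F\ll X\}$, which is the formula of \cite[Theorem 3.9]{KP17}.

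Fullness and preservation of $\ll$ were never used, so both questions of Keimel and Plotkin are answered: the preservation assumption is not needed. The gain in generality is real, as \cite[Appendix B]{KP17} exhibits a continuous Kegelspitze with neither property.
\end{rem}

\begin{rem}[Historical Notes and References]\label{rem:hist2}
Describing powerdomains by the tests $\Diamond U$ and $\Box U$ is the Vietoris point of view; see Smyth~\cite{Smy83}. Lemmas~\ref{lem:limits}, \ref{lem:finite}, and \ref{lem:sums}(2), and formula~\eqref{eq:ext}, follow the classical treatment of ordinary powerdomains \cite[Section 6.2]{AJ94}, \cite[Section IV-8]{GHK}. Lemma~\ref{lem:sums}(3) is the convexity identity of \cite[Section 3]{KP17}. The plan of checking the morphism laws on polytopes is also that of~\cite{KP17}, and the lower case of Theorem~\ref{thm:main} is essentially their argument. The simplification lies in the direct construction of $\cT K$, and in the proofs of Proposition~\ref{prop:dense} and of $(*)$.
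\end{rem}

\subsection{The mixed powerdomains}

For a domain $P$, let $\cV P$ be the dcpo of Scott-continuous valuations on $P$ of total mass at most $1$, with the pointwise order and convex combinations. Write $\delta_x$ for the point valuation at $x$. We use the same two classical results on this purely probabilistic powerdomain as does \cite[Section 2.5]{KP17}.
\begin{itemize}
\item (Jones \cite[Chapter 5]{Jon90}.) $\cV P$ is a continuous Kegelspitze. Every Scott-continuous map $g$ from $P$ to a Kegelspitze extends along $x\mapsto\delta_x$ to a unique Kegelspitze morphism $\bar g$ on $\cV P$.
\item (Jung and Tix~\cite{JT98}.) If $P$ is coherent, then so is $\cV P$.
\end{itemize}

\begin{cor}\label{cor:main}
Let $P$ be a domain.
\begin{enumerate}
\item The nonempty closed convex subsets of $\cV P$ form the free Kegelspitze join-semilattice over $P$, with unit $x\mapsto\da\delta_x$.
\item The nonempty compact saturated convex subsets of $\cV P$ form the free Kegelspitze meet-semilattice over $P$, with unit $x\mapsto\ua\delta_x$.
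\item If $P$ is coherent, the convex lenses of $\cV P$ form the free Kegelspitze semilattice over $P$, with unit $x\mapsto\{\delta_x\}$.
\end{enumerate}
In each case, the unique morphism extending a Scott-continuous map $g$ from $P$ to an algebra $L$ is $X\mapsto\sup\{\,\bar g[G]\mid G\prec X\,\}$.
\end{cor}

\begin{proof}
By the two quoted results, Theorem~\ref{thm:main} applies to $K=\cV P$. It shows that composition with $\eta$ is a bijection from the Kegelspitze semilattice morphisms $\cT\cV P\to L$ to the Kegelspitze morphisms $\cV P\to L$. By Jones's theorem, composition with $x\mapsto\delta_x$ is a bijection from the latter to the Scott-continuous maps $P\to L$.
\end{proof}

\end{document}
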